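\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\hgt}{ht}
\title[Algebraic jet-hyperbolicity]{Algebraic jet-hyperbolicity of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Demailly predicts that very general complete intersections of large enough degree are algebraically jet-hyperbolic, a property that implies Kobayashi hyperbolicity. We disprove it, and find its exact range of validity in large degree: a general complete intersection of dimension $n$, codimension $c$ and large multidegree is algebraically jet-hyperbolic if and only if $n\le 2c$. The obstruction comes from directed structures that carry no lifts of entire curves. Once these are set aside, we prove the property for general $n$-dimensional hypersurface sections of degree at least $900\,n^3(n+1)^2$ of any projective manifold.
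\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with an algebraic counterpart of the Kobayashi conjecture. Let $X\subset\bP^M$ be a complex projective manifold of dimension $n\ge 2$, and let
$$\cdots\to(X_j,V_j)\to\cdots\to(X_1,V_1)\to(X_0,V_0)=(X,T_X)$$
be its Semple tower [Dem95]. Here $X_j=P(V_{j-1})$ is the bundle of lines in $V_{j-1}$, and $V_j\subset T_{X_j}$ is a subbundle of rank $n$. We write $u_j$ for the class of $\cO_{X_j}(1)$, with $u_0=0$, and $\Delta_j\subset X_j$ for the divisor of singular jets, which is empty for $j\le1$.

An irreducible subvariety $Z\subset X_j$ inherits a directed structure $W=T_Z\cap V_j$, defined on a Zariski open set. On each smooth model of $Z$ it has a canonical sheaf $K_W$, made of the forms of top degree on $W$ that are locally bounded. The following notions were introduced in [Dem15a, 2.4, 3.1 and 4.1].

\begin{definition}
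The pair $(Z,W)$ is of general type modulo $X_j\to X$ if $K_W+a\,u_j$ is big for some smooth model of $Z$ and some rational $a\ge0$. The manifold $X$ is algebraically jet-hyperbolic if this holds for all $j\ge0$ and all $Z\not\subset\Delta_j$ with $W\ne0$.
\end{definition}

Demailly proved that an algebraically jet-hyperbolic manifold is Kobayashi hyperbolic. He also proved the Green-Griffiths-Lang conjecture for manifolds that are \emph{strongly of general type}. Such a manifold is of general type, and satisfies the above condition for all proper subvarieties $Z\not\subset\Delta_j$ that dominate $X$.

For $j=0$, algebraic jet-hyperbolicity asks that all subvarieties of $X$ be of general type. For very general complete intersections, this is the subject of the theorems of Ein [Ein88] and Voisin [Voi96]. Demailly proposed to extend their results to all stages of the tower as a route to the Kobayashi conjecture [Dem15b], and later stated the extension as an open problem [Dem20].

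\begin{conjecture}[Demailly]\label{conj}
A very general complete intersection $X\subset\bP^{n+c}$ of multidegree $(d_1,\ldots,d_c)$, with $\sum d_i\ge 2n+c$, is algebraically jet-hyperbolic.
\end{conjecture}

Much is now known about the analytic consequence. General hypersurfaces of large degree are hyperbolic by Siu [Siu15] and Brotbek [Bro17]. B\'erczi and Kirwan [BK24], using [RY22], obtained a degree bound of order $n^4$. Very recently, Guo, Hou and Xie reached the optimal degree for almost every hypersurface of large dimension [GHX26a], and for general surfaces [GHX26b]. These results do not decide Conjecture~\ref{conj}, since a hyperbolic manifold such as a product of curves need not be algebraically jet-hyperbolic. To our knowledge, the conjecture was open for hypersurfaces even in arbitrarily large degree. Our first result is that it fails for every hypersurface of dimension at least $3$.

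\begin{theorem}\label{negative}
Let $X\subset\bP^{n+c}$ be a projective manifold of dimension $n$ and codimension $c\ge1$.
\begin{itemize}
\item[(a)] If $n>2c$, then $X$ is not algebraically jet-hyperbolic.
\item[(b)] If $n>3c$ and $X$ is a complete intersection, then $X$ is not strongly of general type.
\end{itemize}
\end{theorem}

The inequality in (a) is exactly the right one.

\begin{theorem}\label{exact}
For all $n\ge2$ and $c\ge1$ there is an integer $d(n,c)$ with the following property. A general complete intersection $X\subset\bP^{n+c}$ of $c$ hypersurfaces of degrees $d_i\ge d(n,c)$ is algebraically jet-hyperbolic if and only if $n\le 2c$.
\end{theorem}

Here ``general'' refers to a nonempty Zariski open set of equations. In the counterexamples of Theorem~\ref{negative}, the curves tangent to $W$ are contracted in $X$. Such pairs $(Z,W)$ are irrelevant to entire curves, so the conjecture should be repaired by leaving them out.

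\begin{definition}
Let $Z\not\subset\Delta_j$ and $W\ne0$. We call $(Z,W)$ horizontal if the projection $W\to T_X$ is nonzero at a general point of $Z$, and vertical otherwise. We say that $X$ is horizontally jet-hyperbolic if every horizontal pair, at every stage $j\ge0$, is of general type modulo $X_j\to X$.
\end{definition}

This weaker condition still implies Kobayashi hyperbolicity (Remark~\ref{kob}). Our main positive result establishes it in polynomial degree, in every codimension and every ambient manifold.

\begin{theorem}\label{main}
Let $Y\subset\bP^M$ be a projective manifold of dimension $n+1\ge3$. The intersection of $Y$ with a general hypersurface of degree
$$d\ge 900\,n^3(n+1)^2$$
is horizontally jet-hyperbolic. A general complete intersection of dimension $n$ is horizontally jet-hyperbolic as soon as one of its degrees satisfies this bound.
\end{theorem}

Our positive results fall short of the linear range $\sum d_i\ge2n+c$, where the repaired conjecture remains open. They also do not improve the known degree bounds for the hyperbolicity of hypersurfaces in $\bP^{n+1}$.

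The difficulty in Theorem~\ref{main} is that neither the order $j$ nor the singularities of $(Z,W)$ are controlled, while $K_W$ is sensitive to singularities. In Section~1 we bound the slopes of $W^*$ from below, independently of $j$. Section~2 deals with vertical pairs. In Section~3 we show that a fixed number of modifications of Nash type makes the leading term of a jet differential bounded, and we pass from this tensor to $K_W$ by a slope argument in the manner of Campana and P\u aun [CP19]. Section~4 produces the jet differentials. It follows Brotbek's plan [Bro17] of proving ampleness on a hypersurface of Fermat type and deforming. We do this on the curvilinear Hilbert scheme, used in this subject by B\'erczi [Ber19], and in characteristic $p$. A Wronskian estimate from [GHX26a] then gives a polynomial bound.

\section{Canonical sheaves and slopes in the Semple tower}

We put $A=\cO_X(1)$, use additive notation for line bundles, and omit pull-backs. For $j\ge1$, the bundle $V_j$ consists of the tangent vectors to $X_j$ that project into the tautological line. There is thus an exact sequence
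\begin{equation}\label{semple}
0\longrightarrow N_j\longrightarrow V_j\longrightarrow\cO(-u_j)\longrightarrow0,
\end{equation}
where $N_j=T_{X_j/X_{j-1}}=\cO(u_j)\otimes\big(V_{j-1}/\cO(-u_j)\big)$. For $j\ge2$, the divisor $D_j=P(N_{j-1})$ has class $u_j-u_{j-1}$, and $\Delta_j$ is the union of the inverse images of $D_2,\ldots,D_j$.

Outside $\Delta_j$, the natural map $\cO(-u_j)\to T_X$ is injective. Hence $(Z,W)$ is vertical exactly when $j\ge1$ and $W\subset N_j$. Since $u_i$ is ample relative to $X_{i-1}$, some combination of $A,u_1,\ldots,u_j$ with positive coefficients is ample on $X_j$.

We use the following description of $K_W$. Let $\widehat Z$ be a smooth projective model of $Z$, and let $r$ be the rank of $W$. By resolving a rational map to a Grassmann bundle, we get a smooth modification $\varphi:S\to\widehat Z$ on which $W$ extends to a subbundle
\begin{equation}\label{ext}
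W'\subset\varphi^*T_{\widehat Z}.
\end{equation}
Put $Q=W'^*$. The line bundle $\det Q$ is the image of $\varphi^*\Lambda^rT^*_{\widehat Z}$, so it is the invertible sheaf $\varphi^*K_W$ of [Dem15a, 1.2 and 1.5]. To say that $K_W+au_j$ is big for the model $\widehat Z$ means that $\det Q+au_j$ is big on $S$.

The map $W'\to T_{X_j}$ takes its values in the subbundle $V_j$ generically, hence everywhere. This gives a generically surjective morphism $V_j^*\to Q$. If $(Z,W)$ is vertical, it factors through $N_j^*$.

\begin{lemma}\label{wedge}
For $j\ge1$, put $b_j=u_1+\cdots+u_{j-1}+2u_j$. There is a morphism
$$\Lambda^2T_X^*\otimes\cO(-b_j)\longrightarrow N_j^*$$
on $X_j$ that is surjective outside $\Delta_j$.
\end{lemma}

\begin{proof}
Contraction with the tautological line gives a surjection
$$\Lambda^2V_{j-1}^*\otimes\cO(-2u_j)\longrightarrow N_j^*.$$
This settles the case $j=1$. For $j\ge2$, the dual of \eqref{semple} gives a subbundle $\cO(u_{j-1})\otimes N_{j-1}^*$ of $\Lambda^2V_{j-1}^*$. It consists of the forms $\theta\wedge\alpha$, where $\theta$ is an equation of $N_{j-1}$ in $V_{j-1}$. At a point $[v]\notin D_j$ we have $\theta(v)\ne0$, and if $\alpha(v)=0$, the contraction of $\theta\wedge\alpha$ with $v$ is $\theta(v)\alpha$. Therefore
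$$N_{j-1}^*\otimes\cO(u_{j-1}-2u_j)\longrightarrow N_j^*$$
is surjective outside $D_j$. We conclude by induction.
\end{proof}

By [BDPP13], the closed cone of movable curve classes on a projective manifold is dual to the pseudoeffective cone. For a movable class $\gamma$, vector bundles have Harder-Narasimhan filtrations, with extreme slopes $\mu_{\min}$ and $\mu_{\max}$, and
\begin{equation}\label{tensor}
\mu_{\max}(Q^{\otimes\nu})=\nu\,\mu_{\max}(Q)
\end{equation}
(see [GKP16]). We also use three immediate properties of $\mu_{\min}$. It is nonnegative for a globally generated bundle. It does not decrease along a generically surjective morphism. For an extension, it is at least the smaller of its values on the two terms.

\begin{lemma}\label{sep}
Let $Z\not\subset\Delta_j$, $W\ne0$, and let $S$, $Q$ be as in \eqref{ext}. Assume that $\det Q+au_j$ is not big for any rational $a\ge0$. Then there is a movable class $\gamma$ on $S$ such that
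\begin{itemize}
\item[(a)] $\det Q\cdot\gamma\le0$, $\;A\cdot\gamma>0$, and $u_i\cdot\gamma\le0$ for $1\le i\le j\,$;
\item[(b)] $\mu_{\min}(Q)\ge-3\,A\cdot\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The big cone is open and convex, so it misses the whole real ray $\det Q+au_j$, $a\ge0$. By the Hahn-Banach theorem, there is a nonzero movable class $\gamma$ that is nonpositive on this ray. Then $\det Q\cdot\gamma\le0$ and $u_j\cdot\gamma\le0$. As $Z\not\subset\Delta_j$, the divisors $D_i$ pull back to effective divisors on $S$, whence
$$u_1\cdot\gamma\le\cdots\le u_j\cdot\gamma\le0.$$
A positive combination of $A,u_1,\ldots,u_j$ is big on $S$, and thus has positive degree on $\gamma$. This forces $A\cdot\gamma>0$, which proves (a).

The bundles $T_X^*\otimes\cO(2A)$ and $\Lambda^2T_X^*\otimes\cO(3A)$ are globally generated, being quotients of the corresponding bundles on $\bP^M$. The first one gives (b) for $j=0$. For $j\ge1$, it gives $u_j\cdot\gamma\ge u_1\cdot\gamma\ge-2A\cdot\gamma$. The second one, together with Lemma~\ref{wedge}, gives
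$$\mu_{\min}(N_j^*)\ge-3A\cdot\gamma-b_j\cdot\gamma\ge-3A\cdot\gamma .$$
By \eqref{semple}, the same lower bound holds for $V_j^*$, and therefore for $Q$.
\end{proof}

\section{Vertical directed structures}

Vertical pairs are governed by the positivity of $\Lambda^2T_X^*$. We start with a sufficient condition.

\begin{proposition}\label{vert}
If $\Lambda^2T_X^*$ is ample, every vertical pair $(Z,W)$ is of general type modulo $X_j\to X$.
\end{proposition}

\begin{proof}
Suppose not, and take $\gamma$ as in Lemma~\ref{sep}. By Lemma~\ref{wedge}, the bundle $\Lambda^2T_X^*$ maps generically onto $Q\otimes\cO(b_j)$. Choose $m\ge1$ such that $S^m(\Lambda^2T_X^*)\otimes\cO(-A)$ is globally generated. Then $S^mQ\otimes\cO(mb_j-A)$ is generically generated, so its slope is nonnegative. If $r$ is the rank of $Q$, this reads
$$\frac1r\det Q\cdot\gamma\ge\frac1m\,A\cdot\gamma-b_j\cdot\gamma>0,$$
contrary to Lemma~\ref{sep}\,(a).
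\end{proof}

In the other direction we need an obstruction that is valid on all models of $Z$ at once.

\begin{lemma}\label{obstr}
Let $Z\subset X_j$, $j\ge1$, and let $T\to B$ be a surjective morphism of projective manifolds whose general fiber $C$ is a connected curve. Assume that there is a dominant generically finite rational map
$$\Phi:T\times\bP^1\dashrightarrow Z$$
under which $W$ corresponds to the tangent direction of the factor $\bP^1$. Assume also that $u_j$ has degree $\le0$ on the general curve $C\times\{s\}$. Then $(Z,W)$ is not of general type modulo $X_j\to X$.
\end{lemma}

\begin{proof}
Take any model $\widehat Z$, and let $S$, $W'$ be as in \eqref{ext}. The induced map $T\times\bP^1\dashrightarrow S$ is defined outside a set of codimension at least $2$. This set does not dominate $B\times\bP^1$, so a general curve $C\times\{s\}$ misses it.

Along such a curve, the vector field $\partial/\partial s$ is sent to a nonzero holomorphic section of the pull-back of $T_{\widehat Z}$, which lies in the line subbundle $W'$. Hence $W'$ has degree $\ge0$ on the curve. For every $a\ge0$, the class $\det Q+au_j$ therefore has degree $\le0$ on a covering family of curves of $S$, and it cannot be big.
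\end{proof}

We apply this to polar curves. Polar loci are the usual obstruction to positivity of the cotangent bundle in low codimension; compare [Sch92]. We identify points of $\bP^{n+c}$ with vectors representing them. A vector $y\in\bC^{n+c+1}$ defines, through the Euler sequence, a section $\partial_y$ of $T_{\bP^{n+c}}(-1)$. For $y\ne0$ it vanishes only at $[y]$.

\begin{proof}[Proof of Theorem~\ref{negative}\,{\rm(a)}]
Fix $x_0\in X$, and choose $y_1,y_2$ such that $\partial_{y_1},\partial_{y_2}$ are independent and tangent to $X$ at $x_0$. The points where both are tangent to $X$ form the zero set of a section of the bundle $N_{X/\bP^{n+c}}(-1)^{\oplus2}$, of rank $2c<n$. This set thus contains an irreducible projective curve $C_0$ through $x_0$. Let $C$ be its normalization, and put
$$\Phi:C\times\bP^1\dashrightarrow X_1,\qquad \Phi(x,s)=\big(x,[\partial_{y_1}+s\,\partial_{y_2}]\big).$$
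The closure $Z$ of the image is a surface.

At a general point $\Phi(x,s)$, a vector of $W$ projects both into the tangent line of $C_0$ and into the line $[\partial_{y_1}+s\partial_{y_2}]$. These two lines are distinct, so the projection is zero. Therefore $W$ is spanned by $\partial/\partial s$.

Finally, $\partial_{y_1}+s\partial_{y_2}$ defines a nonzero morphism $\cO(A)\to\cO(-u_1)$ on $C\times\{s\}$, so $u_1$ has negative degree there. Lemma~\ref{obstr} applies, with $T=C$ and $B$ a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}\,{\rm(b)}]
We may assume that $X=\{F_1=\cdots=F_c=0\}$ is of general type. Then no line in $X$ passes through a general point $x_0$. Consider the equations
\begin{equation}\label{polar}
dF_i(x)\,y_1=d^2F_i(x)(y_1,y_1)=dF_i(x)\,y_2=0,\qquad1\le i\le c.
\end{equation}
For $x=x_0$ they have a solution with $x_0,y_1,y_2$ independent, because $c$ quadrics in $P(T_{X,x_0})$ have a common zero. By Euler's identity we may add a multiple of $x_0$ to $y_1$, and so arrange that $[y_1]\notin X$. For these $y_1,y_2$, the $3c<n$ equations \eqref{polar} hold along an irreducible curve of $X$ through $x_0$.

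The triples consisting of such a curve and the two vectors lie in countably many algebraic families, so one of these families covers $X$. We cut down its base and resolve singularities. This gives a fibration in curves $T\to B$, a dominant generically finite morphism $T\to X$, and vectors $y_1,y_2$ depending rationally on the point of $B$. The equations \eqref{polar} hold on $T$. At a general point, $x,y_1,y_2$ are independent and $[y_1]\notin X$.

Fix a linear form $\ell$ that does not vanish identically on $X$, and put
$$g_{x,s}(t)=\big[\,x+\ell(x)\,(t\,y_1+s\,t^2y_2)\,\big].$$
By \eqref{polar}, this germ lies in $X$ modulo $t^3$. Where $\ell(x)\ne0$, it is a regular $2$-jet, and so defines a point $\Phi(x,s)\in X_2\smallsetminus\Delta_2$. Its image $(x,[\partial_{y_1}])$ in $X_1$ does not depend on $s$, and sweeps out a subvariety $Z_1$ that is generically finite over $X$. The map $s\mapsto\Phi(x,s)$ is injective for general $x$, since $x,y_1,y_2$ are independent. Hence $\Phi$ is generically finite onto a proper subvariety $Z\subset X_2$ that dominates $X$.

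At a general point of $Z_1$, the space $T_{Z_1}\cap V_1$ is a line. It coincides with the line $\Phi(x,s)\subset V_1$ for at most one value of $s$. So at a general point of $Z$, every vector of $W$ projects to zero in $T_{X_1}$, and $W$ is spanned by $\partial/\partial s$.

It remains to bound the degree of $u_2$ on a general curve $C\times\{s\}$. The lift of $g_{x,s}$ to $P(T_{\bP^{n+c}})$ is
$$t\longmapsto\big(g_{x,s}(t),\,[\partial_{y_1}+2st\,\partial_{y_2}]\big).$$
Since $[y_1]\notin X$, this formula defines a germ depending holomorphically on $x\in C$, even where $\ell(x)=0$. Its derivative at $t=0$ generically spans the line $\Phi(x,s)$. It is thus a nonzero holomorphic section of $\cO(-u_2)$ on $C\times\{s\}$, and Lemma~\ref{obstr} applies.
\end{proof}

\section{Jet differentials and horizontal directed structures}

A jet differential of order $k$ and weight $m$ is a holomorphic function $P$ on the bundle of $k$-jets of germs $g:(\bC,0)\to X$, possibly with values in a line bundle on $X$, which is multiplied by $\lambda^m$ when $g(t)$ is replaced by $g(\lambda t)$. A jet is regular if $g'(0)\ne0$. A $k$-jet is tangent to a subbundle $W$ if $g'(t)\in W$ modulo $t^k$.

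When $P$ is restricted to the jets tangent to a singular $W$, its coefficients may be unbounded near the singularities. We correct this by repeating the construction \eqref{ext}. Starting from a projective manifold $Z^0$ with a generically defined subbundle $W\subset T_{Z^0}$ of rank $r$, choose smooth modifications
\begin{equation}\label{nash}
\varphi_s:Z^{s+1}\to Z^s,\qquad s=0,1,\ldots,
\end{equation}
such that $W$ extends to a subbundle $W_s\subset\varphi_s^*T_{Z^s}$ on $Z^{s+1}$. The differentials of the $\varphi_s$ give morphisms $W_{s+1}\to W_s$ that are generically isomorphisms.

\begin{proposition}\label{lead}
Let $P$ be a jet differential of order $k$ and weight $m\ge1$ on $Z^0$, with values in $\cO(-L)$ for a line bundle $L$. Assume that $P$ does not vanish identically on the jets tangent to $W$. Then there is a nonzero morphism
$$\cO(L)\longrightarrow(W_{k-1}^*)^{\otimes\nu}\qquad\text{on }Z^k,\quad\text{with }1\le\nu\le m.$$
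\end{proposition}

\begin{proof}
Let $U$ be a dense Zariski open set over which $\varphi_0,\ldots,\varphi_{k-1}$ are isomorphisms, and let $z\in U$. The $i$-jets at $z$ tangent to $W$ that extend a given such $(i-1)$-jet form an affine space over $W_z$. Call a polynomial parametrization of the $k$-jets tangent to $W$ by $(w_1,\ldots,w_k)\in W_z^k$ \emph{admissible} if, for each $i$, the $i$-jet depends only on $w_1,\ldots,w_i$, and translations of $w_i$ act by this affine structure. Local coordinates provide such parametrizations, with $w_i$ of weight $i$. Any two differ by a substitution
$$w_i\longmapsto w_i+(\text{polynomial in }w_1,\ldots,w_{i-1}).$$

Order the multidegrees $(\nu_1,\ldots,\nu_k)$ lexicographically, comparing $\nu_k$ first. These substitutions change a monomial only by terms of lower multidegree. So the part of $P$ of the highest multidegree that occurs over $U$ is a well defined nonzero section
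$$\sigma\in H^0\big(U,\;S^{\nu_1}W^*\otimes\cdots\otimes S^{\nu_k}W^*\otimes\cO(-L)\big),\qquad\sum i\,\nu_i=m.$$
We claim that $\sigma$ extends to a holomorphic section of
\begin{equation}\label{lattice}
S^{\nu_1}W_{k-1}^*\otimes S^{\nu_2}W_{k-2}^*\otimes\cdots\otimes S^{\nu_k}W_0^*\otimes\cO(-L)
\end{equation}
on $Z^k$. The proposition then follows, with $\nu=\sum\nu_i$, by means of the morphisms $W_s^*\to W_{k-1}^*$.

Let $z$ vary near an arbitrary point of $Z^k$. Near the images of this point, fix coordinates on each $Z^s$, and a frame $e^s_1,\ldots,e^s_r$ of $W_s$ on each $Z^{s+1}$. For $0\le i\le k$, we construct an $i$-jet $g_i$ in $Z^{k-i}$, based at the image of $z$. It will be holomorphic in $z$, polynomial in $w_1,\ldots,w_i\in\bC^r$, and tangent to $W$ when $z\in U$.

Put $g_0=z$. Suppose that $g_i$ has been constructed in $Z^{s+1}$, where $s=k-i-1$. The derivative of $\varphi_s\circ g_i$ is defined modulo $t^i$. It lies in the subbundle $W_s$ for $z\in U$, hence for all $z$ by continuity. We can therefore write
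$$(\varphi_s\circ g_i)'(t)\equiv\sum_{a=1}^r c_a(t)\,e^s_a(g_i(t))\pmod{t^i},$$
where the $c_a$ are polynomials in $t$ of degree $<i$, holomorphic in $z$ and polynomial in $w_1,\ldots,w_i$. The vectors $e^s_a(g_i(t))$ are known to one more order, namely modulo $t^{i+1}$. So we can define $g_{i+1}$ in the coordinates of $Z^s$ by its base point and by
$$g_{i+1}'(t)\equiv\sum_{a=1}^r\Big(c_a(t)+w_{i+1,a}\frac{t^i}{i!}\Big)\,e^s_a(g_i(t))\pmod{t^{i+1}}.$$
This jet extends $\varphi_s\circ g_i$ and has the required properties.

For $z\in U$, the jet $g_k$ gives an admissible parametrization, in which $w_i$ is expressed in the frame $e^{k-i}$. The coefficients of $P(g_k)$ as a polynomial in $w$ are holomorphic in $z$, also outside $U$. Those of multidegree $(\nu_1,\ldots,\nu_k)$ are the components of $\sigma$ in a frame of \eqref{lattice}. This proves the claim.
\end{proof}

\begin{theorem}\label{crit}
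Assume that there is an integer $k$ with the following property. For every regular $k$-jet $g$ of $X$, there is a jet differential $P$ of order $k$ and of some weight $m\ge1$, with values in $\cO(-3nm\,A)$, such that $P(g)\ne0$. Then $X$ is horizontally jet-hyperbolic.
\end{theorem}

\begin{proof}
Let $(Z,W)\subset(X_j,V_j)$ be horizontal, of rank $r\le n$. Form the sequence \eqref{nash} from a resolution $Z^0$ of $Z$. We show that the model $\widehat Z=Z^{k-1}$ has the required property. For this model we can take $S=Z^k$ and $Q=W_{k-1}^*$.

Since $W$ is horizontal, some $k$-jet tangent to $W$ at a general point of $Z$ projects to a regular jet of $X$. Choose $P$ not vanishing at the latter, and pull it back to $Z^0$. Proposition~\ref{lead} gives a nonzero morphism $\cO(3nm\,A)\to Q^{\otimes\nu}$ with $1\le\nu\le m$.

If none of the classes $\det Q+au_j$ were big, we could take $\gamma$ as in Lemma~\ref{sep}. By \eqref{tensor}, we would have $\mu_{\max}(Q)\ge3n\,A\cdot\gamma$. Summing the Harder-Narasimhan slopes, we would get
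$$0\ge\det Q\cdot\gamma\ge\mu_{\max}(Q)+(r-1)\,\mu_{\min}(Q)\ge3(n-r+1)\,A\cdot\gamma>0,$$
a contradiction.
\end{proof}

\begin{remark}\label{kob}
A horizontally jet-hyperbolic manifold is Kobayashi hyperbolic. Indeed, the induction on the rank of $W$ in [Dem15a, 3.6 and 4.2] uses the general type hypothesis only for subvarieties $Z$ in which the lifts of nonconstant entire curves are Zariski dense. These lifts do not lie in $\Delta_j$, they are tangent to $W$ on a dense open subset of $Z$, and they are not contracted in $X$. So only horizontal pairs occur.
\end{remark}

\section{Positivity on general hypersurface sections}

For a projective manifold $X\subset\bP^M$, let
$$H_k(X)\subset\bP^M\times\Hilb^{k+1}(\bP^M)$$
be the closure of the set of pairs $(x,\xi)$, where $\xi\subset X$ is a curvilinear subscheme of length $k+1$ supported at $x$. It is a locally trivial bundle over $X$, with fibers of dimension $k(\dim X-1)$. At each of its points, $\xi$ is still supported at $x$.

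Let $\cE_e$ be the vector bundle of rank $k+1$ with fibers $H^0(\xi,\cO(e))$, and put $\cL=\det\cE_0$. We pull back $A$ by $(x,\xi)\mapsto x$. The following facts hold in any characteristic, on any closed set of pairs with $\xi$ supported at $x$. For $e\ge k$, the bundle $\cE_e$ is generated by the forms of degree $e$. By Riemann-Roch on the universal subscheme over a curve, there is a numerical equivalence
\begin{equation}\label{det}
\det\cE_e\equiv\cL+e(k+1)A.
\end{equation}
For $e\gg0$ this class is ample, since $\det\cE_e$ is ample on the Hilbert scheme and $\xi$ determines $x$.

\begin{proposition}\label{ample}
Let $Y\subset\bP^M$ be a projective manifold of dimension $n+1\ge3$. Put $k=6n(n+1)$, and let $X$ be the intersection of $Y$ with a general hypersurface of degree $d\ge25\,nk^2$. Then $\cL-3n\binom{k+1}{2}A$ is ample on $H_k(X)$.
\end{proposition}

The proof uses the following estimate, which is the Wronskian argument of [GHX26a, Section~2.1]. We reproduce the argument to check that it is valid in large characteristic.

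\begin{lemma}\label{wr}
Let $\Gamma$ be a smooth projective curve over $\bF=\overline{\bF}_p$. Let $\cK$ be a subbundle of rank $\rho\le\delta$ of the trivial bundle of polynomials in $T$ of degree $\le N$, where $N<p$. Assume that the generic fiber of $\cK$ contains $G^\delta$, where $G=\sum z_iT^i\ne0$, $z_i\in\bF(\Gamma)$. If $h$ is the degree of the pull-back of $\cO(1)$ by the map $[z_i]$, then
$$-\deg\cK\ge(\delta-\rho+1)\,h.$$
\end{lemma}

\begin{proof}
For a nonzero polynomial $R=\sum r_iT^i$ over $\bF(\Gamma)$, put
$$\hgt(R)=-\sum_{v\in\Gamma}\min_i\operatorname{ord}_v(r_i).$$
This number is nonnegative, and it is additive on products by Gauss's lemma. We have $\hgt(G)=h$.

Let $R$ be the Wronskian with respect to $T$ of a basis of the generic fiber of $\cK$. It is well defined up to a factor in $\bF(\Gamma)^*$. Taking a basis with distinct degrees, we see that $R\ne0$: the Vandermonde determinant of the degrees is nonzero, as they are less than $p$. Taking a basis that contains $G^\delta$, we see that $G^{\delta-\rho+1}$ divides $R$. Finally, the coefficients of $R$ are linear combinations, with constant coefficients, of the Pl\"ucker coordinates of $\cK$. Hence $(\delta-\rho+1)h\le\hgt(R)\le-\deg\cK$.
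\end{proof}

\begin{proof}[Proof of Proposition~\ref{ample}]
Put $\delta=3n$ and $N=(n+1)\delta$, so that $k=2N$. Choose a prime $p$ with $k<p<2k$, and write
\begin{equation}\label{split}
d=e+3npb,\qquad k\le e<k+3np<(6n+1)k,
\end{equation}
with $b$ a positive integer.

\emph{Reduction to characteristic $p$.} A form $F$ of degree $d$ gives a section of $\cE_d$ on $H=H_k(Y)$. Let $H_F$ be its zero scheme. It contains $H_k(X)$ if $X=Y\cap\{F=0\}$ is smooth. Ampleness is open in proper families, so it is enough to find one $F$ such that our line bundle is ample on $H_F$.

Identify $\bC$ with $\overline{\bQ}_p$. Then $Y$ and $H$ are defined over a finite extension of $\bQ_p$, and we take their closures over its ring of integers. These closures are flat, so their special fibers $Y_0$ and $H_0$ over $\bF$ satisfy
$$\dim Y_0=n+1,\qquad\dim H_0=n+1+kn=2nN+n+1.$$
They may be singular or nonreduced. For $(x,\xi)\in H_0$, the scheme $\xi$ is supported at $x\in Y_0$. It is now enough to find a form $F_0$ over $\bF$ such that the line bundle is ample on the zero scheme $H_{F_0}\subset H_0$. Indeed, by openness again, any lift $F$ of $F_0$ will do.

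\emph{The special equation.} Choose linear forms $\ell_0,\ldots,\ell_{n+1}$ over $\bF$ with no common zero on $Y_0$. Define forms $\tau_s$ of degree $3npb$ by
$$\Big(\sum_{i=0}^{n+1}\ell_i^{\,pb}\,T^i\Big)^{\delta}=\sum_{s=0}^N\tau_s\,T^s.$$
Each $\tau_s$ is a $p$-th power. We take
$$F_0=\sum_{s=0}^Na_s\tau_s,$$
where $a_0,\ldots,a_N$ are general forms of degree $e$.

The $a_s$ define a morphism $\alpha:\cO^{N+1}\to\cE_e$ on $H_0$. Since $e\ge k$, its value at a given point runs over all linear maps $\bF^{N+1}\to\bF^{2N+1}$ as the $a_s$ vary. The maps with a kernel of dimension $\ge2n$ form a set of codimension $2n(N+2n)>\dim H_0$. For general $a_s$ we therefore have
\begin{equation}\label{ker}
\dim\ker\alpha\le2n-1\quad\text{at every point of }H_0.
\end{equation}

Let $(x,\xi)\in H_{F_0}$, and trivialize $\cO(1)$ near $x$. As $\xi$ has length $k+1\le p$, the $p$-th power of its maximal ideal is zero. Hence every $p$-th power is constant on $\xi$, and the equation $F_{0|\xi}=0$ becomes
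\begin{equation}\label{frob}
\sum_s\tau_s(x)\,a_{s|\xi}=0,\qquad\text{that is,}\quad(\tau_s(x))_s\in\ker\alpha.
\end{equation}

\emph{Degrees on curves.} Let $\Gamma\to H_{F_0}$ be a morphism from a smooth projective curve. Let $\cK$ be the kernel and $I\subset\cE_e$ the image of $\alpha$ pulled back to $\Gamma$. By \eqref{ker}, the rank of $\cK$ is at most $2n-1$. By \eqref{frob}, Lemma~\ref{wr} applies with $[z_i]=[\ell_i^{\,pb}]$ and $h=pb\,A\cdot\Gamma$. The sheaf $\cE_e/I$ is globally generated, so it has nonnegative degree. We obtain
$$\deg\cE_e\ge\deg I=-\deg\cK\ge npb\;A\cdot\Gamma=\frac{d-e}{3}\,A\cdot\Gamma.$$
By \eqref{det}, the class $\cL-\lambda A$ is therefore nef on $H_{F_0}$, where $3\lambda=d-e(3k+4)$.

From \eqref{split} and $d\ge25nk^2$ we get
$$3\lambda-9n\binom{k+1}{2}>k\Big(\big(\tfrac52n-3\big)k-\tfrac{57}2n-4\Big)>0,$$
because $\frac52n-3\ge n$ and $k\ge36$. Thus $\lambda>3n\binom{k+1}2$. It follows that $\cL-3n\binom{k+1}2A$ is a proper convex combination of the nef class $\cL-\lambda A$ and an ample class of the form \eqref{det}. It is therefore ample on $H_{F_0}$.
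\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $25nk^2=900\,n^3(n+1)^2$, so we may assume that $X$ satisfies the conclusion of Proposition~\ref{ample}. Put $w=\binom{k+1}2$.

A regular $k$-jet $g$ of $X$ embeds $\operatorname{Spec}\bC[t]/(t^{k+1})$ as a subscheme $\xi_g$. It thus defines a point of $H_k(X)$, together with a generator $\theta_g=1\wedge t\wedge\cdots\wedge t^k$ of $\cL$ at this point. Replacing $g(t)$ by $g(\lambda t)$ multiplies $\theta_g$ by $\lambda^{-w}$. A section $s$ of $q(\cL-3nwA)$ therefore gives a holomorphic function
$$P(g)=s(g(0),\xi_g)\,/\,\theta_g^{\,q}$$
on regular jets, of weight $m=qw$ and with values in $\cO(-3nm\,A)$. The nonregular jets have codimension $n\ge2$, so $P$ extends to a jet differential. By ampleness, we can choose $q$ and $s$ so that $P$ is nonzero at any given regular jet. Theorem~\ref{crit} shows that $X$ is horizontally jet-hyperbolic.

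For a complete intersection, take for $Y$ the intersection of the other $c-1$ hypersurfaces. When $X$ moves in a smooth family, the varieties $H_k(X)$ are the fibers of a proper family. So the conclusion of Proposition~\ref{ample} holds on a Zariski open set of systems of equations, and we have just seen that this set is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
If $n>2c$, apply Theorem~\ref{negative}\,(a). Assume that $n\le2c$. We use Etesse's theorem [Ete21] for the partition $(1,1)$: a general complete intersection of $c\ge M/3$ hypersurfaces of sufficiently large degrees in $\bP^M$ has ample $\Lambda^2T_X^*$. Here $M=n+c\le3c$. Proposition~\ref{vert} then takes care of the vertical pairs, and Theorem~\ref{main} of the horizontal ones.
\end{proof}

\end{document}
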